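\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Dispersion law and quasimomenta for a one-dimensional Bose gas\\
with zero boundary conditions: the effect of the wall layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textit{We linearize Gross' equation for a one-dimensional Bose gas with a non-point potential about its exact ground state under zero boundary conditions (BCs), keeping the nonuniform layers at the walls. For every density below the crystallization threshold, we prove that the number of frequencies below any energy differs from the Bogoliubov value by at most a constant, independent of the energy and of the length $L$. For positive-definite potentials of any strength, and for repulsive potentials in an explicit range, we also find the wall correction. Up to an exponentially small error, the quasimomenta obey $kL+2\theta(k)=\pi l$, or a matrix analogue of this rule when rotons are present. Long phonons see the effective length $\partial N/\partial n$, where $n$ is the bulk density.}

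\section{Introduction}

Under periodic BCs, a weakly interacting Bose gas of density $n$ has the dispersion law \cite{bog}
\begin{equation}
E(k)=k\sqrt{P(k)},\qquad P(k)=k^2+2n\nu(k). \label{E}
\end{equation}
Here $\nu$ is the Fourier transform of the potential, and we put $\hbar=2m=1$. Hard walls destroy translation invariance and deplete the condensate near them. One would like to know whether (\ref{E}) survives, how accurately, and which values of $k$ should be inserted in it.

For a point interaction, much is known from the Bethe ansatz \cite{gaudin,mt2015,reichert}. The Bogoliubov modes near one wall and their reflection phase are explicit \cite{kovrizhin,henkel}, and soft walls were studied in \cite{henkel}. The lowest mode of a box trap has been measured and computed numerically \cite{garratt}.

For a non-point interaction, the sound velocity was found in the harmonic-fluid approach \cite{cazalilla}. Tomchenko obtained (\ref{E}) with $k=\pi l/L$ by an approximate diagonalization of the Hamiltonian \cite{mt2017}, and also from Gross' equation \cite{mt}. The paper \cite{mt} is our starting point. In it the condensate is replaced by a constant, and the resulting equations are solved by a perturbation theory whose corrections are checked numerically for a step potential at weak coupling. That the wall layer does not change the dispersion law is assumed there.

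In this work we keep the wall layer and use neither an expansion in the coupling nor numerics. Theorem 1 proves the Bogoliubov law for all levels throughout the fluid phase, with or without a roton minimum. Theorems 2--4 require one of two explicit conditions on the potential. They give the individual frequencies with an error $O(e^{-cL})$ and express the phonon correction through the compressibility. To our knowledge, these results are new for non-point potentials.

The tools have well-known precedents. We use the Birman--Schwinger principle \cite{simon} and the representation of a Jost function by a determinant \cite{jost}. Phase-shift quantization rules are known in field theory \cite{luscher} and for Toeplitz matrices \cite{bgm,dik}. For one-dimensional Schr\"odinger operators, a bounded shift of the level count follows from a finite-rank argument (see \cite{hislop}), but this argument uses locality. Decay estimates for solitons of the nonlocal equation on the whole line can be found in \cite{delaire}.

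\section{Solutions of Gross' equation with the wall layer}

Consider Gross' equation \cite{gross}
\begin{equation}
i\partial_t\Psi=-\partial_x^2\Psi+(U*|\Psi|^2)\Psi,\qquad
\Psi(0,t)=\Psi(L,t)=0,\qquad \int_0^L|\Psi|^2dx=N. \label{gross}
\end{equation}
Functions on $[0,L]$ are continued by zero. The potential is real and even, and for some $b>0$
\begin{equation}
\int e^{b|x|}|U(x)|\,dx<\infty,\qquad \nu(k)=\int U(x)e^{-ikx}dx,\qquad \nu_0\equiv\nu(0)>0. \label{U}
\end{equation}
It may be a finite measure, so a point part is allowed. We write
\[
n_0=N/L,\qquad \ell=L/2,\qquad d(x)=\min(x,L-x),\qquad \la f,g\ra=\int f\cdot g\,dx ,
\]
with no complex conjugation. The length $L$ is large. Positive constants $C,c$ may depend on $U$ and on the density, but not on $L$ or on the number of the level.

A ground state is a minimizer $\phi\ge0$ of
\[
\mathcal E[\psi]=T[\psi]+\tfrac12\la\psi^2,U*\psi^2\ra,\qquad T[\psi]=\int\psi'^2dx,
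\]
in $H^1_0(0,L)$ at fixed $N$. It exists because $\int\psi^4\le N^{3/2}T^{1/2}$. Put $\rho=\phi^2$, let $\mu$ be the Lagrange multiplier, and define
\[
n=\mu/\nu_0,\qquad H_-=-\partial_x^2+U*\rho-\mu,\qquad H_+f=H_-f+2\phi\,U*(\phi f).
\]
Then $H_-\phi=0$, and $\phi>0$ inside the box by uniqueness for this differential equation. Hence $H_-\ge0$, with kernel spanned by $\phi$. Minimality gives $H_+\ge0$ on $\phi^\perp$.

Substituting $\Psi=e^{-i\mu t}(\phi+u\cos\omega t-iv\sin\omega t)$ into (\ref{gross}) and keeping linear terms, we get $H_+u=\omega v$, $H_-v=\omega u$ with zero BCs. Equivalently,
\begin{equation}
M(\omega)\binom uv=0,\qquad M=\cH-\omega\sigma,\qquad
\cH=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \label{M}
\end{equation}
Apart from the phase mode $(0,\phi)$, the frequencies $\omega_1\le\omega_2\le\dots$ are the square roots of the eigenvalues of $H_-^{1/2}H_+H_-^{1/2}$ on $\phi^\perp$. We compare them with $\varepsilon_1\le\varepsilon_2\le\dots$, the numbers $E(\pi l/L)$, $l\ge1$, arranged in increasing order.

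\paragraph{The fluid range.}
On the whole line, for $\psi\ge0$ with $\psi-\sqrt n\in H^1$, let
\[
F_n[\psi]=T[\psi]+\tfrac12\la w,U*w\ra,\qquad w=\psi^2-n .
\]
The crystallization threshold $n_c$ is the supremum of the densities for which $F_n\ge0$, that is, for which the uniform gas minimizes the energy. If $\nu\ge0$, then $n_c=\infty$. For other potentials we use the identity
\begin{equation}
(\alpha^2-1)(\beta^2-1)=(\alpha\beta-1)^2-(\alpha-\beta)^2. \label{id}
\end{equation}
Let $U=U_1+U_2$, where $U_1\ge0$ and $U_2$ is positive definite. Applying (\ref{id}) to the values of $\psi/\sqrt n$ and using $\int(\psi(x+y)-\psi(x))^2dx\le y^2T$, we find
\begin{equation}
n_c\ge 2\Big/\int x^2U_1(x)\,dx. \label{nc}
\end{equation}

Let $n$ lie in a compact subset of $(0,n_c)$. Under the substitution $\psi=\sqrt n f$, the two terms of $F_n$ scale as $n$ and $n^2$. Comparison with a slightly larger density therefore gives $F_n\ge cT$. The second variation of this inequality yields $P(k)\ge ck^2$. Since $P(0)>0$, it follows that $P(k)\ge c(1+k^2)$. Moreover, $\nu_0\le\nu(k)+Ck^2$ and $\|w'\|^2\le4\|\psi\|_\infty^2T$, so
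\begin{equation}
T\le CF_n,\qquad \|w\|_\infty^2\le\|w\|^2+\|w'\|^2\le C(1+\|w\|_\infty)F_n. \label{coer}
\end{equation}

\paragraph{The ground state.}
For $0\le\psi\in H_0^1(0,L)$ put
\[
\Omega_n[\psi]=\mathcal E[\psi]-n\nu_0\int\psi^2+\tfrac12\nu_0n^2L .
\]
Let $\psi_e$ vanish on $[-R,L+R]$ and rise linearly to $\sqrt n$ over a unit distance on each side. Then
\[
F_n[\psi+\psi_e]=\Omega_n[\psi]+\la\psi^2,U*\psi_e^2\ra+O_R(1).
\]
In the box we have $|U*\psi_e^2|\le Ce^{-b(R+d)}$ and $\psi^2\le d\,T[\psi]$. So the middle term is at most $Ce^{-bR}T[\psi]$ in modulus. For a large fixed $R$, it is absorbed by means of (\ref{coer}). Thus $\Omega_n\ge cT-C$, and
\begin{equation}
\Omega_n[\psi]\le C\quad\Longrightarrow\quad
\|\psi\|_\infty+T[\psi]+\int_0^L(\psi^2-n)^2\le C'. \label{apriori}
\end{equation}

Let $n_0$ lie in a compact subset of $(0,n_c)$. A trial function proportional to $\min(1,d)$ gives $\Omega_{n_0}[\phi]\le C$. Hence $\mathcal E[\phi]=\frac12\nu_0n_0^2L+O(1)$ and $T[\phi]\le C$. From $\mu N=2\mathcal E-T$ we obtain
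\begin{equation}
n=n_0+O(1/L). \label{nn0}
\end{equation}

We next show that the nonuniformity is confined to the walls. Put $w=\rho-n$ on the whole line and $\Lambda=\phi'^2+w^2$. For $0\le r\le L/4$, the integrals
\[
I=\int_{d>r}\Lambda\,dx,\qquad I_1=\int_{\mathbb R}e^{-b|d-r|}\Lambda\,dx
\]
are bounded, by (\ref{apriori}) and (\ref{nn0}). Take a cutoff $\chi=\sin^2\zeta(d-r)$, with a fixed smooth $\zeta$, which is $0$ for $d\le r$ and $1$ for $d\ge r+1$. If $\chi(x)(1-\chi(y))\ne0$, then $|x-y|\ge|d(x)-r|+|d(y)-r|-2$. Therefore
\begin{equation}
|\la\chi f,U*((1-\chi)f)\ra|\le C\int e^{-b|d-r|}f^2,\qquad
|U*\chi-\nu_0\chi|\le Ce^{-b|d-r|}. \label{cross}
\end{equation}
Multiplying $H_-\phi=0$ by $\chi\phi$ and integrating, we have
\[
\int(\chi\phi'^2+\chi'\phi\phi')+\la\chi w,U*w\ra+n\la U*\chi,w\ra=0 .
\]
With (\ref{cross}) and $I,I_1\le C$, this gives $|\int\chi w|\le C(I+I_1)^{1/2}$. Hence the mean $\bar n=\int\chi\rho/\int\chi$ satisfies
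\begin{equation}
(\bar n-n)^2\le C(I+I_1)/L^2. \label{nbar}
\end{equation}

Put $\bar w=\rho-\bar n$, $\rho_1=\bar n+\chi\bar w$ and $\rho_2=\rho-\chi\bar w$. The density $\rho_2$ obeys the BCs and contains $N$ particles. Since $\int\chi\bar w=0$, the inequality $\mathcal E[\phi]\le\mathcal E[\sqrt{\rho_2}]$ reads
\[
F_{\bar n}[\sqrt{\rho_1}]\le T[\sqrt{\rho_1}]+T[\sqrt{\rho_2}]-T[\phi]-\la\chi\bar w,U*((1-\chi)\bar w)\ra .
\]
The kinetic integrands on the right cancel outside $r<d<r+1$. Inside this layer, $|(\sqrt{\rho_{1,2}})'|\le|\phi'|+C|\bar w|$. Now (\ref{coer}), (\ref{cross}) and (\ref{nbar}) give $I\le CI_1+C(I+I_1)/L$, that is, $I\le CI_1$.

Multiply the last inequality by $\lambda e^{\lambda r}$, where $0<\lambda\le b/2$, and integrate over $r$. With $\tilde d=\min(d,L/4)\ge d/2$, the result is
\[
\int_0^L(e^{\lambda\tilde d}-1)\Lambda\le C\lambda\Big(1+\int_0^Le^{\lambda\tilde d}\Lambda\Big).
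\]
For small $\lambda$ the weighted integral is therefore bounded. Using the Sobolev inequality on unit intervals, we arrive at
\begin{equation}
\int_0^Le^{8\kappa d}\Lambda\,dx\le C,\qquad |\phi(x)-\sqrt n|\le Ce^{-4\kappa d(x)} \label{decay}
\end{equation}
for some $0<\kappa\le b/4$. In particular, $n$ is the bulk density.

\paragraph{Counting the frequencies.}
Let $\hat q^2=-\partial_x^2$ with zero BCs, $\cH_0=\diag(P(\hat q),\hat q^2)$, and $M_0=\cH_0-\omega\sigma$. On the harmonic $\sin qx$, $q=\pi l/L$, the inverse of $M_0$ is the matrix
\begin{equation}
M_0(q)^{-1}=\frac1{E^2(q)-\omega^2}\begin{pmatrix}q^2&\omega\\ \omega&P(q)\end{pmatrix}. \label{M0}
\end{equation}
We have $\nu(\hat q)f=U*\tilde f$, where $\tilde f$ is the odd $2L$-periodic continuation of $f$. So $W=\cH-\cH_0$ consists of multiplication by $U*(\rho-n)$ and of the terms
\[
2(\phi-\sqrt n)\,U*(\phi f),\qquad 2\sqrt n\,U*((\phi-\sqrt n)f),\qquad -2n\,U*(\tilde f-f).
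\]
Note that $|d(x)-d(y)|\le|x-y|$, and that every mirror image of $y$ lies at a distance of at least $d(x)+d(y)$ from $x$. Hence (\ref{U}), (\ref{decay}) and Young's inequality give
\begin{equation}
W=pYp,\qquad p=e^{-\kappa d},\qquad \|Y\|\le\|p^{-1}Yp^{-1}\|\le C_0. \label{W}
\end{equation}
We also need the function
\begin{equation}
Q(q,k)=\frac{E^2(q)-E^2(k)}{q^2-k^2}=q^2+k^2+O(1+|k|),\qquad |\im q|,|\im k|\le b/2. \label{Q}
\end{equation}
The estimate follows on writing $\cos qx-\cos kx$ in $\nu(q)-\nu(k)$ as a product of sines.

Let $\omega>0$, and let $\ind$ denote the number of negative eigenvalues. Clearly $\ind M_0=\#\{j:\varepsilon_j<\omega\}$. Restrict the quadratic form of $M$ to $u,v\perp\phi$ and complete the square in $v$. What remains is the form of $H_+-\omega^2H_-^{-1}$, whose index is $\#\{j:\omega_j<\omega\}$. This number thus differs from $\ind M$ by at most $2$.

It remains to bound $\ind M-\ind M_0$. We may assume that $M_0$ is invertible, since the counting functions are left-continuous. We have $M_0-C_0p^2\le M\le M_0+C_0p^2$. The eigenvalues of $M_0+tp^2$ increase strictly with $t$. They vanish exactly when $-1/t$ is an eigenvalue of $\mathcal B=pM_0^{-1}p$, with the same multiplicity. Consequently,
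\begin{equation}
|\ind M-\ind M_0|\le\#\{\text{eigenvalues of $\mathcal B$ of modulus}\ge1/C_0\}. \label{BS}
\end{equation}

The operator $\mathcal B$ contains small denominators, which we remove by a projection. Identify each half of the box with $(0,\ell)$. For $q=\pi l/L$, the function $p\sin qx$ becomes $(\Phi(q),\pm\Phi(q))$, where $\Phi(q)=e^{-\kappa x}\sin qx$. As a vector of $L^2(0,\ell)$, $\Phi(q)$ is analytic and uniformly bounded for $|\im q|\le\kappa/2$. Let $\Pi$ be an orthogonal projection in $L^2(0,\ell)$, applied to both halves and both components. The rank of $\mathcal B-\Pi\mathcal B\Pi$ is at most $8\dim\ker\Pi$. Estimating the trace norm of $\Pi\mathcal B\Pi$, we see that (\ref{BS}) is at most
\begin{equation}
8\dim\ker\Pi+\frac CL\sum_{q=\pi l/L}\|M_0(q)^{-1}\|\,\|\Pi\Phi(q)\|^2. \label{sum}
\end{equation}

First let $\omega\ge\omega_*$, with $\omega_*$ large and fixed. Then $\omega=E(k)$ for a single $k\ge1$, and $\|M_0(q)^{-1}\|\le C/|q^2-k^2|$ by (\ref{Q}). Let $\ker\Pi$ be spanned by $\Phi(k)$. Then $\|\Pi\Phi(q)\|\le C\min(1,|q-k|)$. Each summand is at most $C(1+|q-k|)^{-2}$, so (\ref{sum}) is bounded.

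Now let $\omega\le\omega_*$. Beyond some fixed $q_*$, the summands are at most $C/q^2$. Enclose $[0,q_*]$ in a rectangle that lies in $|\im q|\le\kappa/2$ and has no zeros of $E^2(q)-\omega^2$ on its boundary. The same rectangle serves for nearby $(n,\omega)$. By compactness, finitely many rectangles serve for all $n$ under consideration and all $\omega\in[0,\omega_*]$. The number of enclosed zeros is then bounded, and $|E^2-\omega^2|\ge c$ on the boundary.

Let $\ker\Pi$ be spanned by the derivatives of $\Phi$ at the enclosed zeros, of all orders from $0$ to the multiplicity minus one. Then $\Pi\Phi(q)/(E^2(q)-\omega^2)$ is analytic in the rectangle, and is bounded by the maximum principle. The summands with $q\le q_*$ are therefore bounded, and so is (\ref{sum}).

Finally, $cq(1+q)\le E(q)\le Cq(1+q)$ and $|E'(q)|\le C(1+q)$ imply $\varepsilon_{j+1}-\varepsilon_j\le C(1+j/L)/L$. Also $|\partial_nE|\le C$. Together with (\ref{nn0}), this proves the following result.

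\begin{theorem}
Let $U$ satisfy (\ref{U}), and let $N/L$ lie in a compact subset of $(0,n_c)$. For all large $L$, every ground state, all $\omega>0$ and all $j\ge1$,
\begin{equation}
\big|\#\{j:\omega_j<\omega\}-\#\{j:\varepsilon_j<\omega\}\big|\le C,\qquad
|\omega_j-\varepsilon_j|\le\frac CL\Big(1+\frac jL\Big). \label{T1}
\end{equation}
The second bound remains true if $n$ is replaced by $N/L$ in (\ref{E}).
\end{theorem}

\paragraph{A single wall.}
To go further we need the wall layer to be unique. From now on we fix $n$, that is, the chemical potential, and assume one of the conditions
\begin{itemize}
\item[(A)] $\nu(k)\ge0$ for all $k$, with arbitrary $n$;
\item[(B)] $U\ge0$, $U=0$ for $|x|>a$, $\ n\int x^2U\,dx\le\frac12$, and $n\nu_0a^2\le3$.
\end{itemize}
In both cases $n<n_c$. We take for $\phi$ a minimizer of $\Omega_n$. It is a ground state for its own $N$, and $N/L\to n$ by (\ref{apriori}). So the preceding results apply.

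For any positive solution $\phi$ with $\mu=n\nu_0$, and any real $\psi=\phi f\in H_0^1$,
\[
\Omega_n[\psi]-\Omega_n[\phi]=\la\psi,H_-\psi\ra+\tfrac12\la\psi^2-\rho,U*(\psi^2-\rho)\ra,\qquad
\la\psi,H_-\psi\ra=\int\rho f'^2 .
\]
We claim that
\begin{equation}
\Omega_n[\psi]-\Omega_n[\phi]\ge c\la\psi,H_-\psi\ra. \label{rigid}
\end{equation}
Under (A) this is evident. Under (B), let $\rho$ take its maximum $\rho_m$ at $x_m$. Since $\rho''\ge-2\mu\rho_m$, we have $\rho(x_m+y)\ge\rho_m(1-\mu y^2)$. Then $\phi''(x_m)\le0$ gives $\mu\ge(U*\rho)(x_m)\ge\nu_0\rho_m/2$. So $\rho\le2n$ and $\phi''\le\mu\phi$. By the maximum principle,
\begin{equation}
\phi(z)\ge\frac{\min(\phi(x),\phi(y))}{\cosh(\sqrt\mu\,(y-x)/2)},\qquad x\le z\le y. \label{cosh}
\end{equation}
Hence $\rho(x)\rho(y)\le2n\cosh^2(\sqrt3/2)\,\rho(z)$ when $y-x\le a$. By (\ref{id}) and the Schwarz inequality, the interaction term above is at least
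\[
-\frac12\iint U(x-y)\rho(x)\rho(y)(f(x)-f(y))^2\ge-\frac12\cosh^2\frac{\sqrt3}2\int\rho f'^2 .
\]
Since $\frac12\cosh^2(\sqrt3/2)<0.98$, (\ref{rigid}) follows.

By (\ref{rigid}), two positive solutions are proportional and have the same $\Omega_n$, so they coincide. In particular, $\phi$ is symmetric about $\ell$. The second variation of (\ref{rigid}) gives $H_+\ge cH_-$.

Under (A), inequality (\ref{cosh}) holds with another constant in place of $\sqrt\mu$. In both cases, it and (\ref{decay}) imply $\phi(x)\le C\phi(z)$ for $x\le z\le\ell$. Integrating $f'$ from $x$ to $\ell$, we get
\begin{equation}
|\psi(x)-f(\ell)\phi(x)|^2\le CL\la\psi,H_-\psi\ra. \label{poinc}
\end{equation}
Thus $H_-\ge cL^{-2}$ on $\phi^\perp$. Write $\psi=\psi_\parallel+\psi_\perp$ with $\psi_\parallel$ proportional to $\phi$. Then $\la\psi,H_+\psi\ra\ge cL^{-2}\|\psi_\perp\|^2$. Also $\la\psi,H_+\psi\ra\ge c\|\psi_\parallel\|^2-C\|\psi_\perp\|^2$, because $\la\phi,H_+\phi\ra\ge cN$ and $\|H_+\phi\|^2\le CN$. Combining the two bounds, we have
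\begin{equation}
H_+\ge cL^{-2},\qquad H_-|_{\phi^\perp}\ge cL^{-2}. \label{gap}
\end{equation}

Let us compare the solutions $\phi_L$ and $\phi_{L'}$ for $L'\ge L$. If $\mathbf 1$ is the indicator of the box and $w=(\psi^2-n)\mathbf 1$, then
\[
\Omega_n[\psi]=T[\psi]+\tfrac12\la w,U*w\ra+n\la w+\tfrac n2\mathbf 1,\,U*\mathbf 1-\nu_0\ra .
\]
For a ground state, every term is exponentially concentrated at the walls by (\ref{decay}). Cut off $\phi-\sqrt n$ smoothly at $d=L/4$, and move the two layers to the other box. This changes $\Omega_n$ by $O(e^{-cL})$, in either direction. So the two minima differ by $O(e^{-cL})$, and the transplanted $\phi_{L'}$ minimizes $\Omega_n$ in the smaller box to this accuracy. By (\ref{rigid}) and (\ref{poinc}), there is a half-line solution $\phi_\infty$ with
\begin{equation}
|\phi_L-\phi_\infty|\le Ce^{-cL}\quad\text{on }[0,\ell]. \label{conv}
\end{equation}

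The problem (\ref{M}) splits into even ($+$) and odd ($-$) sectors. We identify each with $L^2(0,\ell)^2\subset L^2(0,\infty)^2$, and now $p=e^{-\kappa x}$. Define $W_\infty=pY_\infty p$ from $\phi_\infty$, using odd continuation through $x=0$. In each sector,
\begin{equation}
\|Y-Y_\infty\|\le Ce^{-cL}. \label{Yconv}
\end{equation}
Indeed, by (\ref{W}) the parts outside the square $x,y\le\epsilon L$ have norm $O(e^{-\kappa\epsilon L})$. Inside this square, (\ref{U}) and (\ref{conv}) bound the difference by $Ce^{2\kappa\epsilon L-cL}$. It suffices to take $\epsilon$ small.

\paragraph{The equation for the quasimomenta.}
Fix $K$ such that $E'>0$ on $[0,K]$ and $E(q)>E(K)$ for $q>K$. Every small $K$ qualifies. If $E'>0$ everywhere, we may take $K=\infty$. Put $\omega=E(k)$, with $k$ in the region
\[
\Sigma:\quad |\operatorname{Re}k|<K+\beta,\quad |\im k|<\beta .
\]
For real $q$ and real $|k|\le K$ we have $Q>0$. By (\ref{Q}) and compactness, a small $\beta\le\kappa/4$ ensures $|Q|\ge c(1+|q|^2+|k|^2)$ for $k\in\Sigma$, $|\im q|\le2\beta$. In particular, $E$ is analytic, odd and one-to-one on $\Sigma$.

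The matrix $(q^2-k^2)M_0(q)^{-1}$ is bounded and analytic for these $q,k$. Subtracting its value at $q=\pm k$, we obtain
\begin{equation}
M_0(q)^{-1}=\frac{\xi\xi^T}{q^2-k^2}+h(q),\qquad \xi=Q(k,k)^{-1/2}\binom{k}{\sqrt{P(k)}}. \label{pole}
\end{equation}
Here $h$ is even and analytic in $q$, and $|h|\le C/|q^2-k^2|$ on $\im q=\pm2\beta$. A shift of the contour bounds its inverse Fourier transform: $|\check h(x)|\le C_ke^{-2\beta|x|}$. The factor $C_k$ is bounded and tends to $0$ as $|k|\to\infty$.

In the two sectors, $(\hat q^2-k^2)^{-1}$ has the kernel
\[
\frac{\sin kx_<\cos kx_>}k+t_\pm\frac{\sin kx\sin ky}{k^2},\qquad t_+=k\tan k\ell,\qquad t_-=-k\cot k\ell,
\]
where $x_<$ and $x_>$ are the smaller and the larger of $x,y$. By the method of images, $h(\hat q)$ has the kernel $\check h(x-y)-\check h(x+y)+O(e^{-2\beta(L-x-y)})$. Define the $L$-independent quantities
\begin{gather*}
G(x,y)=\xi\xi^T\frac{\sin kx_<\cos kx_>}k+\check h(x-y)-\check h(x+y),\qquad \mathbf e=\xi\,\frac{\sin kx}k,\\
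X=pGpY_\infty,\qquad Z=p\mathbf e\,\la p\mathbf e,Y_\infty\,\cdot\,\ra .
\end{gather*}
With (\ref{Yconv}) we then have
\begin{equation}
pM_0^{-1}pY=X_\pm+t_\pm Z_\pm,\qquad
\|X_\pm-X\|_2+(1+|k|)^2\|Z_\pm-Z\|_2\le Ce^{-cL}. \label{XZ}
\end{equation}
The norms are Hilbert--Schmidt norms, the operators $X_\pm,Z_\pm$ are analytic in $\Sigma$, and $Z_\pm$ has rank at most one. Also $\|Z\|_2\le C(1+|k|)^{-2}$, while $\|X\|_2$ is bounded and tends to $0$ as $|k|\to\infty$.

We use the following properties of the regularized determinant \cite{simon}. The function $\det_2(1+X)$ is analytic, is Lipschitz on Hilbert--Schmidt balls, and vanishes exactly when $1+X$ is not invertible. If $1+X$ is invertible and $V$ has finite rank, then
\begin{equation}
{\det}_2(1+X+V)\,e^{\tr V}={\det}_2(1+X)\,\det\big(1+(1+X)^{-1}V\big). \label{det}
\end{equation}
We also use the Weinstein--Aronszajn formula \cite{glmz}. It states that the winding number of $\det_2(1+pM_0^{-1}pY)$ around a point $\omega$ equals the algebraic multiplicity of $\omega$ for $\sigma\cH$ minus that for $\sigma\cH_0$.

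By (\ref{det}) and continuity,
\[
{\det}_2(1+X+tZ)\,e^{t\tr Z}=A(k)+tB(k).
\]
Define $A_\pm,B_\pm$ in the same way from $X_\pm,Z_\pm$. All these functions are analytic and are real for real $k$. They are even, since $k\to-k$ amounts to conjugation by $\diag(-1,1)$. Taking $t=0$ and $t=(1+|k|)^2$, we find
\begin{equation}
|A_\pm-A|+(1+|k|)^2|B_\pm-B|\le Ce^{-cL}, \label{AB}
\end{equation}
and $A\to1$, $B=O(|k|^{-2})$ as $|k|\to\infty$.

The eigenvalues of $\sigma\cH_0$ in $E(\Sigma)$ are simple and correspond to the poles of $t_\pm$. Hence those of $\sigma\cH$ correspond, with multiplicities, to the zeros of
\begin{equation}
D_+=A_+\cos k\ell+kB_+\sin k\ell,\qquad D_-=A_-\frac{\sin k\ell}k-B_-\cos k\ell. \label{D}
\end{equation}
The nonzero eigenvalues of $\sigma\cH$ are $\pm\omega_j$. They have no Jordan blocks, because $\cH\ge0$ makes the form of $\sigma$ definite on each eigenspace.

Consider $k=0$. The phase mode is even, so $A_+(0)=0$ for all $L$, and therefore $A(0)=0$. In the odd sector,
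\[
(1+p\cH_0^{-1}pY)^{-1}=1-p\cH^{-1}pY
\]
has norm at most $CL^2$, by (\ref{gap}). By (\ref{XZ}), $1+X-Z/\ell$ is then invertible as well. It follows that $B(0)\ne0$.

Thus the Jost function $J(k)=B+iA/k$ is analytic in $\Sigma$, with $J(0)\ne0$ and $kJ\to i$ at infinity. After decreasing $\beta$, it has only finitely many zeros, and they are real. Since $J(-k)=\overline{J(k)}$ on the real axis, we can list them with multiplicity as $\pm\varkappa_1,\dots,\pm\varkappa_{N_w}$, where $0<\varkappa_i\le K$. The ratio $J(k)/J(-k)=e^{2i\theta(k)}$ has neither zeros nor poles. Choosing $\theta(0)=0$, we get
\[
J=g\,e^{i\theta}.
\]
Here $g$ is even, $\theta$ is odd, both are real-analytic, and $\theta,\theta'$ are bounded near the real axis. Replacing $A_\pm,B_\pm$ by $A,B$ turns (\ref{D}) into
\[
D_+^\infty=kg\sin(k\ell+\theta),\qquad D_-^\infty=-g\cos(k\ell+\theta).
\]

Surround the zeros of $D_\pm^\infty$ by discs of radius $\eta\ll1/L$. In the strip $|\im k|\le1/L$, outside the respective discs, $|D_+^\infty|$ and $(1+|k|)|D_-^\infty|$ are at least $c\eta^{N_w+2}$. By (\ref{AB}), the errors in these quantities are at most $CLe^{-cL}$. Take $\eta=e^{-c'L}$ with small $c'$. Then $D_\pm$ has no real zeros outside the discs. By Rouch\'e's theorem, it has as many zeros as $D_\pm^\infty$ in each cluster of overlapping discs. A cluster contains a bounded number of discs, since the trigonometric zeros are at least $c/L$ apart. The double zero of $D_+^\infty$ at the origin is matched by the phase mode, because $D_+$ is even and $D_+(0)=0$.

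It remains to identify $\theta$ and $\varkappa_i$. For $pf\in L^2$, the definition of $G$ gives
\begin{equation}
(GW_\infty f)(x)=\xi\,\la\mathbf e,W_\infty f\ra\cos kx+O(e^{-cx}). \label{Gas}
\end{equation}
Let $k$ be real or close to $0$, with $J(k)\neq0$. Choose $t$ with $A+tB\ne0$, and put $pf=(A+tB)(1+X+tZ)^{-1}p\mathbf e$. Formula (\ref{det}) gives $\la\mathbf e,W_\infty f\ra=B$, whence $f=A\mathbf e-GW_\infty f$. So $f$ solves (\ref{M}) on the half-line and vanishes at the wall. After normalization it has the form
\begin{equation}
\binom uv=\binom k{\sqrt{P(k)}}\cos(kx+\theta(k))+O(e^{-cx}). \label{wave}
\end{equation}
Thus $\theta$ is the reflection phase of one wall.

If $k=\varkappa_i$, then $A+ikB=0$, and some $f\ne0$ satisfies $f=-GW_\infty f-ik\,\mathbf e\la\mathbf e,W_\infty f\ra$. Pair this equation with $W_\infty\bar f$ and take the imaginary part. We get $\la\mathbf e,W_\infty f\ra=0$. By (\ref{Gas}), $f$ is an exponentially decaying solution, which we call a wall mode. We have proved the following.

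\begin{theorem}
Assume (\ref{U}) and either (A) or (B). Let $k_1\le k_2\le\dots$ consist of the roots in $(0,K]$ of
\begin{equation}
kL+2\theta(k)=\pi l,\qquad l=1,2,\dots, \label{quant}
\end{equation}
together with the finitely many wall-mode values $\varkappa_i$, if any, each taken twice. Then, for large $L$ and uniformly over all $j$ in this list,
\[
\omega_j=E\big(k_j+O(e^{-cL})\big).
\]
The phase $\theta$ is odd, real-analytic and independent of $L$. If $E'>0$ everywhere, the statement covers the entire spectrum.
\end{theorem}

\paragraph{Phonons.}
Let $s=\sqrt{2\mu}$ be the sound velocity. Near $k=0$ the solution (\ref{wave}) is analytic in $k$, with a uniform remainder. The component $u$ is odd in $k$, and $v$ is even. Writing $u=ku_1+\dots$ and $v=v_0+k^2v_2+\dots$, we get on the half-line
\[
H_-v_0=0,\qquad H_+u_1=sv_0,\qquad H_-v_2=su_1 .
\]
Up to exponentially decaying terms, $v_0=s$, $u_1=1$ and $v_2=\mathrm{const}-\frac s2(x+\theta'(0))^2$. By the equations, these asymptotic forms may be differentiated. Since $v_0(0)=0$, we have $v_0=s\phi_\infty/\sqrt n$. Multiplying the third equation by $\phi_\infty$ and integrating by parts, we find
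\begin{equation}
\int_0^\ell\phi_\infty u_1\,dx=\frac1s\big(\phi_\infty'v_2-\phi_\infty v_2'\big)\Big|_{x=\ell}
=\sqrt n\,(\ell+\theta'(0))+O(e^{-cL}). \label{green}
\end{equation}

In the box, (\ref{gap}) and the implicit function theorem give $\partial_\mu\phi=H_+^{-1}\phi$. Transplant $\sqrt n\,u_1/s^2$ to both walls as before, and call the result $\tilde u$. By (\ref{conv}), $H_+\tilde u=\phi+O(e^{-cL})$ in $L^2$. Then (\ref{gap}) yields $\partial_\mu\phi=\tilde u+O(e^{-cL})$. Now $\partial N/\partial n=2\nu_0\la\phi,\partial_\mu\phi\ra$ can be read off from (\ref{green}). It equals $L+2\theta'(0)+O(e^{-cL})$.

For $j\le cL$ with small $c$, no wall modes intervene, and we insert $\theta(k)=\theta'(0)k+O(k^3)$ in (\ref{quant}). For $j\ge cL$, we divide the second bound of (\ref{T1}) by $\varepsilon_j\ge c(1+j/L)$. This gives the next theorem.

\begin{theorem}
Assume (\ref{U}) and either (A) or (B). For $1\le j\le cL$,
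\begin{equation}
\omega_j=E\Big(\frac{\pi j}{L_*}\Big)\Big[1+O\Big(\frac{j^2}{L^3}\Big)\Big],\qquad
L_*=\Big(\frac{\partial N}{\partial n}\Big)_L=L+2\theta'(0)+O(e^{-cL}). \label{T3}
\end{equation}
Moreover, $|\omega_j/\varepsilon_j-1|\le C/L$ for all $j\ge1$.
\end{theorem}

\paragraph{Rotons.}
If $E$ is not monotonic, several waves can share one frequency. Let $\omega$ range over a compact interval $\Delta\subset(0,\infty)$ that contains no critical value of $E$. Let $q_\alpha(\omega)$, $\alpha=1,\dots,N_{\rm ch}$, be the real roots, of either sign, of $E^2(q)=\omega^2$ at which $(E^2)'>0$. They are analytic near $\Delta$, and $q_\alpha'(\omega)>0$. The pole term in (\ref{pole}) becomes
\[
\sum_\alpha\frac{q_\alpha\xi_\alpha\xi_\alpha^T}{q^2-q_\alpha^2},\qquad
\xi_\alpha=\sqrt{\frac2{(E^2)'(q_\alpha)}}\binom{q_\alpha}{\omega/q_\alpha},
\]
and $G$ changes accordingly. In (\ref{XZ}) there is now one rank-one term for each vector $\mathbf e_\alpha=\xi_\alpha\sin q_\alpha x$. Its coefficient is $\tau_\alpha=\tan q_\alpha\ell$ in the even sector and $\tau_\alpha=-\cot q_\alpha\ell$ in the odd one. The function $A+tB$ is replaced by a function $\mathcal A(\omega;\tau)$, affine in each $\tau_\alpha$. The finite-$L$ errors in its coefficients are again $O(e^{-cL})$.

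Let $\mathcal A_0(\omega)$ be its value when all $\tau_\alpha=i$. The imaginary-part argument above shows that a real zero of $\mathcal A_0$ is the frequency of a wall mode. Wall modes with different frequencies are orthogonal, and have positive norm, in the form of $\cH$. Their frequencies are therefore countable. Being analytic, $\mathcal A_0$ has finitely many zeros in $\Delta$. We restrict $\Delta$ so as to avoid them.

For $z\in\mathbb C^{N_{\rm ch}}$ we can then solve
\[
f+GW_\infty f+i\sum_\alpha\mathbf e_\alpha(\mathcal Tz)_\alpha=\sum_\alpha z_\alpha\mathbf e_\alpha,\qquad
(\mathcal Tz)_\alpha\equiv\la\mathbf e_\alpha,W_\infty f\ra .
\]
Pairing with $W_\infty\bar f$ gives $\im(\overline{\mathcal Tz}\cdot z)=|\mathcal Tz|^2$. Hence $S=1-2i\mathcal T$ is unitary. It is the reflection matrix of the wall, since far from the wall
\[
-2if\simeq\sum_\alpha\xi_\alpha\big[z_\alpha e^{-iq_\alpha x}-(Sz)_\alpha e^{iq_\alpha x}\big].
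\]
By (\ref{det}), $\mathcal A=\mathcal A_0\det(1+\diag(\tau_\alpha-i)\mathcal T)$. Multiply this by $\prod\cos q_\alpha\ell$ in the even sector and by $\prod\sin q_\alpha\ell$ in the odd one. For $|\im\omega|\le1/L$, up to factors bounded above and below, the analogues of (\ref{D}) become
\[
\det(1\pm\mathcal U)+O(e^{-cL}),\qquad \mathcal U=\diag(e^{iq_\alpha L})\,S .
\]

On the real axis, $-i\,\mathcal U'\mathcal U^{-1}=L\diag(q_\alpha')+O(1)$. So all eigenphases of $\mathcal U$ increase at a rate between $cL$ and $CL$. An interval of length $1/L$ thus contains a bounded number of roots. At real points a distance at least $\eta$ from the roots, $\|(1\pm\mathcal U)^{-1}\|\le C/(L\eta)$.

Since $\|\mathcal U'\|\le CL$, this bound persists for $|\im\omega|\le c\eta$. It also holds for $c\eta\le|\im\omega|\le1/L$, where $\mathcal U$ or $\mathcal U^{-1}$ has norm at most $e^{-cL|\im\omega|}$. Hence $|\det(1\pm\mathcal U)|\ge c(L\eta)^{N_{\rm ch}}$ outside the $\eta$-discs, and Rouch\'e's theorem applies as before.

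\begin{theorem}
Assume (\ref{U}) and either (A) or (B). Let the compact interval $\Delta\subset(0,\infty)$ contain neither a critical value of $E$ nor a wall-mode frequency. The frequencies in $\Delta$ agree, with multiplicities and up to $O(e^{-cL})$, with the roots of
\[
\det\big[1\pm\diag(e^{iq_\alpha(\omega)L})\,S(\omega)\big]=0 .
\]
The two signs give the even and odd modes. Near an end of $\Delta$, a frequency and its root may lie on different sides of that end.
\end{theorem}

\section{Discussion}

No solutions are lost in this analysis. Theorem 1 counts all frequencies, and Theorem 2 gives each frequency in its range the exact number $j$.

The density range of Theorem 1 is the natural one. For $n_0>n_c$, some compactly supported deformation has $F_{n_0}<0$. Place $\lambda L$ evenly spaced copies of it in the box, and rescale the function to restore $N$. The energy per unit length changes by $\lambda F_{n_0}+O(\lambda^2)$, which is negative for small $\lambda$. The ground state then cannot satisfy $\int_0^L(\rho-n_0)^2=o(L)$, so the gas is not uniform in the bulk.

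Let us compare the ranges of validity for the potential used in \cite{mt}, $U=U_0$ for $|x|\le a$. With the value $\hbar^2/(2ma^2)\approx1.5\,k_B\mathrm K$ adopted there, the numerically determined range of that work is $nU_0a^3\lesssim2/3$. Taking $U_1=U_0|x|/a$ on $[-a,a]$ and a triangular $U_2$ in (\ref{nc}), we see that Theorem 1 holds at least for $nU_0a^3<4$. Condition (B) holds for $nU_0a^3\le3/4$. Under (B), the bounds $n\nu\ge n\nu_0-k^2/4$ and $n|\nu'|\le k/2$ give $E'>0$. So Theorem 2 describes the entire spectrum in this range.

The simplified equations of \cite{mt} correspond to $H_-=-\partial_x^2$ and $H_+f=-f''+2n_0U*f$. They also satisfy (\ref{W}), with $n=n_0$. Our counting argument therefore proves (\ref{T1}) for them whenever $P>0$, that is, up to the roton instability.

The wall layer does matter at the next order. Since $\theta(0)=0$, a long density wave (\ref{wave}) is a cosine outside the layer. This agrees with the harmonic-fluid picture \cite{cazalilla} and differs from the dominant sine found in \cite{mt}. Short waves behave differently. Let $K=\infty$. As $j\to\infty$, the min--max principle gives $\omega_j=(\pi(j+1)/L)^2+O(1)$. Comparison with Theorem 2 yields the Levinson-type relation
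\[
\theta(\infty)=-\pi/2-\pi N_w .
\]
Thus the quasimomentum of level $j$ passes from $\pi j/L$ for phonons to $\pi(j+1)/L$ for fast particles. In particular, $\theta\not\equiv0$, and the order $1/L$ in the comparison with $\varepsilon_j$ cannot be improved.

The point potential $U=\nu_0\delta(x)$ provides a check. Here $\phi_\infty=\sqrt n\tanh(sx/2)$, and the solutions of the linearized equations have $v=e^{iqx}[s\tanh(sx/2)-iq]$ with $E^2(q)=\omega^2$. The decaying solution does not vanish at the wall, so $N_w=0$. The known phase is $\theta=-\arctan(k/s)$ \cite{kovrizhin,henkel}. Up to exponentially small terms, $N=nL-4n/s$. Both expressions for $L_*$ in (\ref{T3}) then equal $L-2/s$. In terms of the mean density and $\gamma=\nu_0/(2n_0)$, a level with fixed $j$ is
\[
\omega_j=E(\pi j/L)\big|_{n=n_0}\Big[1+\frac2{N\sqrt\gamma}+O(L^{-2})\Big].
\]
This correction is absent if the condensate is taken to be constant.

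The possibility of a $k^2$ term in the long-wave dispersion law was discussed in \cite{mt}. Both $E$ and $\theta$ are odd. By Theorem 2, the phonon frequency is therefore an odd analytic function of $\pi j/L$, up to exponentially small terms. Within Gross' equation, under (A) or (B), the walls produce no such term.

Several questions remain open. We have not decided whether wall modes actually occur for some non-point potential. At the roton and maxon energies themselves, and for potentials outside (A) and (B), we have only the accuracy (\ref{T1}). Finally, all our statements concern Gross' equation. Its frequencies are known to describe the many-body spectrum in the mean-field limit \cite{gs}, but we have not estimated the quantum corrections.

\section{Conclusion}

We have proved that Gross' equation with zero BCs, linearized about its exact ground state, has the Bogoliubov spectrum at every density below the crystallization threshold. The walls displace each frequency by at most a bounded number of levels. Under condition (A) or (B), this displacement is determined with exponential accuracy by reflection from a single wall, apart from exceptional energies in the roton case. For long phonons, it amounts to replacing $L$ by $\partial N/\partial n$.

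\end{document}
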